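\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\BC}{\mathcal{B}(\Phi)}
\newcommand{\RC}{\mathcal{R}(\Phi)}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{The Birkhoff center of systems with nested invariant cones:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nested invariant cones divide the differences of states of a dynamical system into layers. Cheng, Zhang and Zhou recently showed that, for a dissipative semiflow which is uniformly eventually strongly monotone with respect to such cones, each connected component of the Birkhoff center occupies only one layer. We give a short, elementary proof under the same hypotheses. Its dynamical content is one statement: two points of the Birkhoff center that become strongly ordered were ordered from the start. It follows that no two distinct points of the center differ by a boundary vector of a cone, and a connectedness argument on three points finishes the proof. The results on embedding into $\mathbb R^d$, invariant measures and topological entropy follow as corollaries.
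\end{abstract}

\section{Introduction}

A dynamical system that preserves a cone has limited freedom in how its orbits can return. For a convex cone, Hirsch \cite{H99} showed that an attractor-free set of a strongly monotone flow is unordered or is an ordered arc of equilibria. For cones of higher rank, the induced relation is symmetric and in general not transitive. The order structure of limit sets in that setting was studied by Sanchez \cite{Sa} and by Feng, Wang and Wu \cite{FWW}. Systems with a discrete Lyapunov function, such as cyclic feedback systems and scalar parabolic equations in one space variable, preserve a whole chain
\[
\{0\}=C^0\subset C^1\subset\cdots\subset C^N=X
\]
of cones of increasing rank. The abstract theory of these nested invariant cones (NICs) goes back to Tere\v{s}\v{c}\'ak \cite{T}.

To describe all recurrent orbits together, one studies the Birkhoff center $\BC$. Sheng, Wang and Zhang \cite{SWZ} proved that each of its connected components is unordered or strongly ordered when the flow is strongly competitive and dissipative. Niu, Wang and Zhang \cite{NWZ} obtained such a dichotomy for differentially positive systems on homogeneous spaces. For semiflows with NICs, Cheng, Zhang and Zhou \cite[Theorem A]{CZZ} proved that each component $B$ has an index $j$ with
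\[
y-x\in(\Int C^j)\setminus C^{j-1}\qquad\text{for all distinct }x,y\in B.
\]
Under a transversality condition of codimension $d$, they deduced that $B$ embeds into $\mathbb R^d$ and that the topological entropy vanishes for $d=1,2$. They applied these results to bidirectional cyclic feedback systems and to parabolic equations on the circle.

The three papers \cite{SWZ,NWZ,CZZ} follow a common scheme. In \cite{CZZ}, one first determines the order structure of the limit set of a recurrent point. Differences on the boundary of a cone are then excluded in stages: between two recurrent points, between a recurrent point and the limit set of another, between two such limit sets, and between a recurrent point and the center. The first stage uses estimates on the Hausdorff distance and the separation index, and a theorem on sets of return times. Since one point is still required to be recurrent at the last stage, two further propositions are needed to reach arbitrary pairs in $B$.

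The purpose of this paper is to prove the same theorem without these stages. For a single cone $C$, we show that
\begin{equation}\label{eq:intro}
x,y\in\BC,\quad \Phi_t(y)-\Phi_t(x)\in\Int C\quad\Longrightarrow\quad y-x\in C;
\end{equation}
see Theorem~\ref{thm:back}. The advantage of \eqref{eq:intro} is that its hypothesis is open and its conclusion is closed. Unlike the condition $y-x\notin\partial C$, it passes at once from recurrent points to their closure, in both variables. For recurrent points it is proved by compactness and an induction. From \eqref{eq:intro} we find that being ordered is a locally constant property of pairs of distinct points of $\BC$. What remains is general topology: on a connected space, a symmetric property of this kind holds for all pairs or for none.

Several ingredients come from earlier work. The idea of using a return time of $x$ to trap the part of $\omega(y)$ that is ordered with $x$ is taken from \cite[Proposition 3.2]{SWZ} and \cite[Subsection 4.2]{CZZ}. Passing to the limit along return times of one orbit, and pulling a pair back inside the center, appear in \cite[Proposition 4.3 and Lemma 5.1]{CZZ}. The topological fact is essentially due to Eilenberg \cite{E}, and we include a direct proof. Our contribution is the reduction to \eqref{eq:intro}, its short proof, and the resulting separation of the dynamics from the topology. No result of \cite{SWZ,NWZ,CZZ} is used.

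Section~\ref{s2} fixes the terminology, and Section~\ref{s3} lists the hypotheses and the theorems. Section~\ref{s4} proves \eqref{eq:intro}. Section~\ref{s5} derives the single-layer theorem and its consequences.

\section{Semiflows with NICs}\label{s2}

\subsection{Dynamical notions}\label{s21}

Let $\Phi:[0,\infty)\times X\to X$ be a continuous semiflow on a Banach space $X$. We abbreviate
\[
x_t=\Phi_t(x).
\]
A set $S$ is \emph{invariant} if $\Phi_t(S)=S$ for all $t\ge0$. A \emph{global attractor} is a nonempty compact invariant set $\Gamma$ such that, for each bounded set $D$ and each neighborhood $U$ of $\Gamma$, we have $\Phi_t(D)\subset U$ for all large $t$. The semiflow is \emph{eventually compact} if some $\Phi_t$ with $t>0$ maps bounded sets to relatively compact sets.

The set $\omega(x)$ consists of all limits of sequences $x_{t_n}$ with $t_n\to\infty$. The set of \emph{recurrent points} and the \emph{Birkhoff center} are
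\[
\RC=\{x\in X:x\in\omega(x)\},\qquad \BC=\overline{\RC}.
\]

Suppose that a global attractor $\Gamma$ exists. Then positive orbits are relatively compact, so each $\omega(x)$ is a compact, connected, invariant subset of $\Gamma$. If $x$ is recurrent, then every $x_t$ is recurrent and belongs to $\omega(x)$; in particular $\omega(x)\subset\BC$. Thus $\BC$ is the closure, in the compact set $\Gamma$, of a union of invariant sets. It is therefore compact and invariant.

\subsection{Cones and order relations}

A \emph{$k$-cone} is a closed set $C\subset X$, stable under multiplication by real scalars, such that the largest dimension of a linear subspace inside $C$ is $k$. It is \emph{solid} if it has interior points. We write
\[
x\simeq_C y\ \text{ if }y-x\in C,\qquad x\approx_C y\ \text{ if }y-x\in\Int C.
\]
Both relations are symmetric. The first is closed in $X\times X$, and the second is open. A set is \emph{strongly ordered with $C$} if $x\approx_C y$ for all its pairs of distinct points. It is \emph{unordered with $C$} if $x\simeq_C y$ for no such pair.

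\begin{defn}
Let $N\in\mathbb N\cup\{\infty\}$. An increasing family $\{C^i\}_{i=0}^N$ with $C^0=\{0\}$ and $C^N=X$ is a family of \emph{nested invariant cones} if the $C^i$ with $0<i<N$ are solid $k_i$-cones, the ranks $k_i$ increase strictly, and each relation $\simeq_{C^i}$ is preserved by $\Phi_t$ for all large $t$.
\end{defn}

\begin{defn}
The semiflow is \emph{uniformly eventually strongly monotone} (UESM) with respect to a solid $k$-cone $C$ if there is $T>0$ such that
\begin{equation}\label{eq:strong}
p\simeq_C q,\quad p\ne q\quad\Longrightarrow\quad p_t\approx_C q_t\quad\text{for all }t\ge T.
\end{equation}
\end{defn}

Since $0\in C$, condition \eqref{eq:strong} also gives
\begin{equation}\label{eq:weak}
p\simeq_C q\quad\Longrightarrow\quad p_t\simeq_C q_t\quad\text{for all }t\ge T.
\end{equation}

As in \cite{CZZ}, an index may take the value $N$. When $N=\infty$, we read $i\le N-1$ as $i<\infty$, and $C^{N-1}$ as $\bigcup_{i<\infty}C^i$.

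\section{Hypotheses and main results}\label{s3}

\subsection{Hypotheses}

Our assumptions are those of \cite{CZZ}.

\begin{enumerate}
\item[\bf(H1)] The semiflow $\Phi$ is eventually compact and has a global attractor $\Gamma$.

\item[\bf(H2)] There are NICs $\{C^i\}_{i=0}^N$ such that $\Phi$ is UESM with respect to each $C^i$, $0<i<N$. The time $T$ may depend on $i$.

\item[\bf(H3)] Some closed subspace $\Pi\subset X$ of finite codimension $d$ has the following property. Let $1\le i\le N$, and let $x,y\in\BC$ be distinct. Suppose that for every $s>0$ one can find $p,q\in\BC$ with $p_s=x$, $q_s=y$ and
\[
p_t-q_t\in(C^i\setminus C^{i-1})\cup\{0\}\quad\text{for all }t\ge0.
\]
Then $x-y\notin\Pi$.
\end{enumerate}

\subsection{Main results}

The four theorems below are due to Cheng, Zhang and Zhou, and we keep their lettering. The first is the main one, and it is the one for which our proof is new.

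\begin{main}\label{A}
Assume {\rm(H1)} and {\rm(H2)}, and let $B$ be a connected component of $\BC$. There is an index $j$ with $1\le j\le N$ such that
\begin{enumerate}[{\rm(a)}]
\item $B$ is strongly ordered with $C^i$ whenever $j\le i\le N$;
\item $B$ is unordered with $C^i$ whenever $0\le i<j$.
\end{enumerate}
\end{main}

\begin{rmk}
If $N=\infty$ and the cones of finite index cover $X$, then $j$ can be taken finite. Indeed, (b) forces this if $B$ contains two points, and $j=1$ works for a singleton.
\end{rmk}

\begin{main}\label{B}
Assume {\rm(H1)--(H3)}. Each connected component of $\BC$ is homeomorphic to a compact connected subset of $\mathbb R^d$, which is invariant under the induced semiflow.
\end{main}

An \emph{invariant measure} is a Borel probability measure on $X$ that is preserved by every $\Phi_t$.

\begin{main}\label{C}
Assume {\rm(H1)} and {\rm(H2)}, and let $\mu$ be an invariant measure. The conclusion of Theorem~\ref{A} holds for each connected component of $\supp\mu$. Under {\rm(H3)}, so does the conclusion of Theorem~\ref{B}.
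\end{main}

By the topological entropy of $\Phi$ we mean that of the map $\Phi_1|_\Gamma$.

\begin{main}\label{D}
Assume {\rm(H1)--(H3)} with $d\in\{1,2\}$, and suppose that $\Phi$ extends to a flow on $\Gamma$. Then $\Phi$ has zero topological entropy.
\end{main}

\section{Backward order principle of $\BC$}\label{s4}

In this section and in Subsection~\ref{s51}, we assume (H1) and (H2) and fix one cone $C=C^i$ with $0<i<N$. We drop the subscript from $\simeq_C$ and $\approx_C$, and take $T$ as in \eqref{eq:strong}.

\begin{thm}[Backward order principle]\label{thm:back}
Let $x,y\in\BC$. If $x_t\approx y_t$ for some $t\ge0$, then $x\simeq y$.
\end{thm}

\begin{proof}
Fix $t$. The condition $x_t\approx y_t$ is open in $(x,y)$, and the condition $x\simeq y$ is closed. Since $\RC\times\RC$ is dense in $\BC\times\BC$, we may assume that $x$ and $y$ are recurrent. There are two cases.

\medskip
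(i) $x\in\omega(y)$. Choose $s_n\ge0$ with $y_{s_n}\to x$. For each large $n$ we have $y_{s_n+t}\approx y_t$, so \eqref{eq:weak} gives
\[
\Phi_{s_n}(y_r)\simeq y_r\qquad\text{for all }r\ge t+T.
\]
Letting $r\to\infty$ along a sequence with $y_r\to y$, we get $y_{s_n}\simeq y$. Letting $n\to\infty$, we get $x\simeq y$.

\medskip
(ii) $x\notin\omega(y)$. Consider the set
\[
F=\{\,p_T:\ p\in\Gamma,\ q\in\omega(y),\ p\simeq q,\ x\not\approx q_T\,\}.
\]
It is a continuous image of a closed subset of $\Gamma\times\omega(y)$, hence compact. Moreover, $x\notin F$. Indeed, suppose that $x=p_T$ for a pair $(p,q)$ as in the definition of $F$. Then $p\ne q$, because $q_T\in\omega(y)$ and $x\notin\omega(y)$. So \eqref{eq:strong} gives $x\approx q_T$, a contradiction.

Since $x$ is recurrent and $X\setminus F$ is an open neighborhood of $x$, there are $b>a\ge t+2T$ such that $x_\tau\notin F$ for all $\tau\in[a,b]$. Fix such a $\tau$. For $s\ge T$, the definition of $F$, applied to $p=x_{\tau-T}\in\Gamma$ and $q=y_{s-T}\in\omega(y)$, shows that
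\begin{equation}\label{eq:reset}
x_{\tau-T}\simeq y_{s-T}\quad\Longrightarrow\quad x\approx y_s.
\end{equation}

We claim that $x\approx y_{n\tau}$ for every integer $n\ge1$. As $x_t\approx y_t$ and $\tau-T\ge t+T$, \eqref{eq:weak} gives $x_{\tau-T}\simeq y_{\tau-T}$. Hence $x\approx y_\tau$ by \eqref{eq:reset}. Next, if $x\approx y_{n\tau}$, then \eqref{eq:weak} gives $x_{\tau-T}\simeq y_{(n+1)\tau-T}$, since $\tau-T\ge T$. Hence $x\approx y_{(n+1)\tau}$ by \eqref{eq:reset}. This proves the claim.

Thus $x\approx y_s$ for all $s\in\bigcup_{n\ge1}[na,nb]$. Consecutive intervals overlap once $n(b-a)\ge a$, so $x\approx y_s$ for all large $s$. Since $y\in\omega(y)$ and $\simeq$ is closed, we conclude that $x\simeq y$.
\end{proof}

\section{Structure of the Birkhoff center}\label{s5}

\subsection{Intersection principle and connectedness}\label{s51}

We first show that no nonzero difference of points of $\BC$ lies on $\partial C$. When one of the two points is recurrent, this is the intersection principle of \cite[Lemma 5.1]{CZZ}.

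\begin{lem}\label{lem:int}
If $x,y\in\BC$ are distinct and $x\simeq y$, then $x\approx y$.
\end{lem}

\begin{proof}
By invariance, there are $p,q\in\BC$ with $p_T=x$ and $q_T=y$, and necessarily $p\ne q$. Applying \eqref{eq:strong} to $x,y$ gives $p_{2T}\approx q_{2T}$. So $p\simeq q$ by Theorem~\ref{thm:back}. Applying \eqref{eq:strong} to $p,q$ gives $x\approx y$.
\end{proof}

The second lemma involves no dynamics. It is a form of Eilenberg's observation \cite{E} that, for a connected space $B$, the complement of the diagonal in $B\times B$ is connected or has two components which are exchanged by $(x,y)\mapsto(y,x)$.

\begin{lem}\label{lem:top}
Let $B$ be a connected metric space, and let
\[
c:\{(x,y)\in B\times B:x\ne y\}\to\{0,1\}
\]
be symmetric and locally constant. Then $c$ is constant.
\end{lem}

\begin{proof}
Suppose that $c$ takes both values on the pairs formed from some three points. Two of the three pairs have the same value, so we may name the points such that $c(x,y)=c(z,y)=\kappa$ and $c(x,z)\ne\kappa$. The set
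\[
W=\{w\in B\setminus\{x,z\}:\ c(x,w)=c(z,w)=\kappa\}
\]
is open and closed in $B\setminus\{x,z\}$. We have $c(z,w)\ne\kappa$ for $w$ near $x$, and $c(x,w)\ne\kappa$ for $w$ near $z$. So neither $x$ nor $z$ lies in $\overline W$, and $W$ is open and closed in $B$. This is impossible, since $y\in W$ and $x\notin W$.

Hence two pairs with a common point have the same value. Two disjoint pairs $\{x,y\}$ and $\{u,v\}$ then both have the value of $\{x,u\}$.
\end{proof}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorem~\ref{A}]
Fix $0<i<N$. For distinct $x,y\in B$, let $c(x,y)=1$ if $y-x\in C^i$, and $c(x,y)=0$ otherwise. This function is symmetric. The set $\{c=0\}$ is open because $C^i$ is closed, and the set $\{c=1\}$ is open by Lemma~\ref{lem:int}. By Lemma~\ref{lem:top}, $c$ is constant. If $c\equiv0$, then $B$ is unordered with $C^i$. If $c\equiv1$, then $B$ is strongly ordered with $C^i$, again by Lemma~\ref{lem:int}.

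Let $j\ge1$ be the least index such that $B$ is strongly ordered with $C^j$. It exists because $C^N=X$. Then (a) holds because the cones are nested. Part (b) follows from the alternative just proved when $0<i<j$, and is trivial when $i=0$.
\end{proof}

\begin{rmk}
The limit-set dichotomy \cite[Theorem 4.1]{CZZ}, on which the original proof rests, now follows as a consequence. Let $x,y\in\RC$. If $\omega(x)$ and $\omega(y)$ meet, they lie in one component of $\BC$, and Theorem~\ref{A} applies. Otherwise $\omega(x)-\omega(y)$ is a connected set, which misses every $\partial C^i$ by Lemma~\ref{lem:int}. In both cases the nonzero vectors of $\omega(x)-\omega(y)$ lie in a single set $(\Int C^j)\setminus C^{j-1}$.
\end{rmk}

The other theorems follow from Theorem~\ref{A} essentially as in \cite{CZZ}. We give the arguments for completeness.

\begin{proof}[Proof of Theorem~\ref{B}]
More generally, let $B$ be a connected component of a compact invariant set $S\subset\BC$. Then $B$ is compact. It is also invariant, because $S$ is invariant and each orbit segment in $S$ stays in one component. Since $B$ lies in a component of $\BC$, Theorem~\ref{A} gives $j$ with
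\[
B-B\subset(C^j\setminus C^{j-1})\cup\{0\}.
\]
Distinct points $x,y\in B$ have preimages in $B$ under every $\Phi_s$, and the positive orbits of these preimages stay in $B$. So (H3) gives $x-y\notin\Pi$. The quotient map $P:X\to X/\Pi\cong\mathbb R^d$ is therefore injective on the compact set $B$, and $P|_B$ is a homeomorphism onto its image. This image is compact, connected and invariant under the semiflow $P\circ\Phi_t\circ(P|_B)^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Let $U$ be an open neighborhood of $\Gamma$, and let $D$ be a ball. For large $t$ we have $\mu(U)=\mu(\Phi_t^{-1}(U))\ge\mu(D)$. Letting $D$ grow and $U$ shrink gives $\mu(\Gamma)=1$. By the Poincar\'e recurrence theorem on the compact metric space $\Gamma$, almost every point is recurrent. Hence $\supp\mu$ is a compact subset of $\BC$. It is invariant, since
\[
\Phi_t(\supp\mu)=\supp\bigl((\Phi_t)_*\mu\bigr)=\supp\mu.
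\]
Each of its components lies in a component of $\BC$, which gives the first assertion. The preceding proof with $S=\supp\mu$ gives the second.
\end{proof}

Only Theorem~\ref{D} needs substantial outside results, and they are the two used in \cite{CZZ}. The first says that a recurrent point of a continuous flow on a compact subset of the plane is fixed or periodic; see Seibert and Tulley \cite{ST}, and also \cite[Theorem 3.1]{BM}. The second is the variational principle: the topological entropy of a continuous self-map of a compact metric space is the supremum of the entropies of its ergodic invariant measures \cite[Chapter 8]{W}.

\begin{proof}[Proof of Theorem~\ref{D}]
By Theorem~\ref{B} and the planar result, every point of $\RC$ is fixed or periodic. Let $\nu$ be an ergodic invariant measure of $\Phi_1|_\Gamma$. Almost every point is recurrent under $\Phi_1$ and has a positive $\Phi_1$-orbit that is dense in $\supp\nu$. Hence $\supp\nu$ is an equilibrium or lies in one periodic orbit of $\Phi$. On a periodic orbit, $\Phi_1$ is conjugate to a circle rotation. So $\nu$ has zero entropy in both cases, and the variational principle completes the proof.
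\end{proof}

\begin{rmk}
The theorem of Bochi and Morris \cite[Theorem 3.1]{BM} covers semiflows as well. As noted in \cite{CZZ}, it allows one to drop the flow assumption from Theorem~\ref{D}.
\end{rmk}

\end{document}
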